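\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amscd,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\Pfi}[1]{\langle\!\langle #1]\!]}
\newcommand{\vp}{\varphi}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
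\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{\textbf{Unramified Cohomology of Quadrics in Characteristic Two via Hilbert's Theorem 90}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth projective quadric $X$ over a field $F$ of characteristic 2, Hu and Sun computed the kernel and the cokernel of the restriction from the 2-primary cohomology of $F$ to the unramified cohomology of $X$ in degrees 2 and 3. We give a short proof of their theorems. Hilbert's Theorem 90 turns the problem into one about Milnor $K$-groups modulo norms from a single quadratic extension, and this is solved by taking residues on a conic bundle over an affine space. No Chow groups of codimension two or cycle class maps are needed. The exceptional class on an Albert quadric is given by an explicit cup product.
\end{abstract}

\noindent {\bf MSC classification 2020:} 11E04, 14F20, 19D45

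\section{Introduction}

Let $X$ be a smooth proper connected variety over a field $F$. A cohomology class of the function field $F(X)$ is \emph{unramified} if it extends to the local ring of every codimension one point of $X$. Classes coming from $F$ are unramified, and for rational varieties there are no others. For quadrics in characteristic different from 2, the cohomology of $F$ and the unramified cohomology of $X$ were compared in low degrees by Kahn \cite{Kahn95} and by Kahn, Rost and Sujatha \cite{KRS}.

Suppose now that $F$ has characteristic 2 and that $X$ is a smooth projective quadric. With coefficients defined by logarithmic Hodge--Witt sheaves (see \eqref{coh}), there are restriction maps
\[
\begin{split}
\eta^j_r&:\; H^j\bigl(F,\Z/2^r(j-1)\bigr)\lra H^j_{nr}\bigl(X,\Z/2^r(j-1)\bigr)\,,\quad r\ge 1\,,\\
\eta^j_\infty&:\; H^j\bigl(F,\Q_2/\Z_2(j-1)\bigr)\lra H^j_{nr}\bigl(X,\Q_2/\Z_2(j-1)\bigr)\,.
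\end{split}
\]
Put $\eta^j=\eta^j_1$. We write $(a)$ for the class of $a$ in $F^*/F^{*2}$ and $(c]$ for the Artin--Schreier class of $c$ in $H^1(F,\Z/2)$. The Arf invariant is denoted by $e_1$.

The purpose of this paper is to give a simpler proof of the following two theorems of Hu and Sun \cite[Thms.\,1.1 and 1.2]{HS}.

\begin{thm}[See \ref{coeff}, \ref{kerlist} and \eqref{end}]\label{main1}
Let $\vp$ be an anisotropic nondegenerate quadratic form of dimension $\ge 3$ over a field $F$ of characteristic $2$, with projective quadric $X$.
\begin{enumerate}
\item If $X$ is the conic of a quaternion division algebra $D$ (the case $\dim\vp=3$), or if $\vp$ is similar to the norm form of $D$ (the case $\dim\vp=4$, $e_1(\vp)=0$), then
\[
\begin{split}
\Coker(\eta^2)&\cong\Ker(\eta^2)=\{0,(D)\}\cong\Z/2\,,\\
\Coker(\eta^3)&\cong\Ker(\eta^3)=\{(a)\cup(D)\mid a\in F^*\}\,.
\end{split}
\]
\item If $\dim\vp=4$ and $e_1(\vp)\ne0$, then $\eta^2$ is bijective and $\Coker(\eta^3)\cong\Ker(\eta^3)$. The latter group consists of $0$ and the classes $(a)\cup(b)\cup(c]$ for which $\vp$ is similar to a subform of $\Pfi{a,b;c}$.
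\item If $\dim\vp>4$, then $\eta^2$ is bijective. Moreover:
\begin{enumerate}
\item for an Albert form, $\Ker(\eta^3)=0$ and $\Coker(\eta^3)\cong\Z/2$;
\item for a neighbor of $\Pfi{a,b;c}$,
\[
\Coker(\eta^3)\cong\Ker(\eta^3)=\{0,(a)\cup(b)\cup(c]\}\cong\Z/2\,;
\]
\item for any other form, $\eta^3$ is bijective.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{thm}[See \ref{coeff}, \ref{upper}, \ref{albert} and \eqref{end}]\label{main2}
Let $\vp$ be any nondegenerate quadratic form of dimension $\ge3$ over a field $F$ of characteristic $2$, with projective quadric $X$. For all $r,j\ge1$ the maps $\eta^j_r$ and $\eta^j_\infty$ have the same kernel. The map $\eta^2_\infty$ is surjective. So is $\eta^3_\infty$, unless $\vp$ is an anisotropic Albert form, in which case $\Coker(\eta^3_\infty)\cong\Z/2$.
\end{thm}

The proof in \cite{HS}, like those in \cite{Kahn95} and \cite{KRS}, relates the cokernel in degree 3 to a cycle class map on $\CH^2(X)$ through the Bloch--Ogus and Hochschild--Serre spectral sequences. That map is then studied case by case, using the computation of $\CH^2(X)$ in \cite{Karpenko} and \cite{HLS}. Conics require the theorem of Aravire and Jacob \cite{AJ} and Gille's theorem on reduced norms. Albert forms require residue maps on Witt groups, an isotropy theorem of Laghribi and Merkurjev's index reduction theorem. The approach by motivic cohomology (\cite{Kahn96}, \cite{Kahn99}) also passes through $\CH^2(X)$.

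We use none of these tools. Write the equation of $X$ as
\[
x^2+xy+by^2=\rho(t_1,\dots,t_m)\,,
\]
so that the left side is the norm form of a separable quadratic extension $L/F$. The argument has three steps.
\begin{enumerate}
\item Since $X_L$ is rational, Hilbert's Theorem 90 allows us to replace cohomology by Milnor $K$-theory modulo norms from $L$ (\S\,\ref{sec4}).
\item An affine conic $x^2+xy+by^2=a$ becomes a punctured affine line over $L$. So Milnor's exact sequence settles the case of conics, in all degrees (\S\,\ref{sec5}).
\item In general, an open subset of $X$ is a bundle of such conics over an affine space, degenerate along the affine quadric $Z=\{\rho=0\}$. Taking residues bounds $\Coker(\eta^3_\infty)$ by the part of $\Pic(Z_L)$ on which conjugation acts as $-1$. This part can be nonzero only for Albert forms. When $Z$ is a point, a norm identity is used instead (\S\,\ref{sec6}).
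\end{enumerate}
For an Albert form with Clifford invariant $A$, we show in \S\,\ref{sec7} that the nontrivial unramified class is $(s^2+s+b)\cup A$, where $s=x/y$.

The results we quote are listed in \eqref{forms}, \eqref{pic}, \eqref{milnor} and \eqref{coh}. They are textbook facts on quadratic forms, and the general theorems on Milnor $K$-theory and $p$-primary cohomology in characteristic $p$ on which \cite{HS} also rests. No result proved in \cite{HS} or \cite{HLS} is assumed.

Several ideas are borrowed. The change of coefficients in Corollary\;\ref{coeff} is the argument of \cite[Lemma\;4.3]{HS}. The passage from conics to all quadrics in Theorem\;\ref{kernel} is Arason's \cite[Satz\;5.6]{Arason}, carried over to characteristic 2 in \cite[Thm.\;5.6]{HLS}. Galois descent on residue complexes by means of Hilbert's Theorem 90 for $K_2$ goes back to \cite{CT83}. Comparing residues on a quadric bundle with residues on its base is the method of \cite{CTO}, and fibering a quadric in smaller quadrics is used for Chow groups in \cite{Karpenko}.

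\medskip

\noindent{\bf Notation and conventions.} All fields have characteristic 2. We write $\ov k$ for a separable closure of a field $k$ and $K_n(k)$ for its Milnor $K$-groups, with $K_{-1}=0$. For a variety $V$, the set of points of codimension one is $V^{(1)}$, and $\kappa(P)$ is the residue field of a point $P$. The $d$-torsion subgroup of an abelian group $B$ is $B[d]$.

\section{Quadrics and their Picard groups}

\newpara\label{forms} Our reference for quadratic forms is \cite{EKM}. The form $x^2+xy+by^2$ is written $[1,b]$. A \emph{$j$-Pfister form} is a form
\[
\Pfi{a_1,\dots,a_{j-1};b}=\langle1,a_1\rangle_{\mathrm{bil}}\otimes\dots\otimes\langle1,a_{j-1}\rangle_{\mathrm{bil}}\otimes[1,b]\,.
\]
A \emph{subform} is the restriction of a form to a subspace. A \emph{neighbor} of a $j$-Pfister form $\pi$ is a form of dimension $>2^{j-1}$ similar to a subform of $\pi$. An \emph{Albert form} is a nondegenerate 6-dimensional form with trivial Arf invariant.

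Kato's homomorphism $e_j:I^j_q(F)\to H^j(F,\Z/2(j-1))$ sends the Pfister form above to $(a_1)\cup\dots\cup(a_{j-1})\cup(b]$ and has kernel $I^{j+1}_q(F)$ \cite{Kato82a}. The Clifford invariant $e_2$ takes values in $\Br(F)[2]$, and $\Pfi{a;b}$ is the norm form of the quaternion algebra $(a,b]$ with class $(a)\cup(b]$. We need three standard facts.
\begin{enumerate}
\item[(Q1)] A $j$-Pfister form $\pi$ is isotropic if and only if it is hyperbolic, if and only if $e_j(\pi)=0$ (\cite{Kato82a}, \cite[Thm.\;23.7]{EKM}). An anisotropic Pfister neighbor determines its Pfister form, and the latter is anisotropic (\cite[\S\,23]{EKM}).
\item[(Q2)] (Subform theorem.) Let $X$ be the quadric of an anisotropic nondegenerate form $\vp$ of dimension $\ge3$. An anisotropic Pfister form $\pi$ is hyperbolic over $F(X)$ if and only if $\vp$ is similar to a subform of $\pi$ (\cite[Thm.\;4.2]{HL}).
\item[(Q3)] (Albert's theorem.) If $\vp$ is an anisotropic Albert form, then the Brauer class $e_2(\vp)$ has index 4 (\cite[(16.5)]{KMRT}).
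\end{enumerate}

\begin{lemma}\label{notneighbor}
If $\psi$ is a subform of dimension $\ge5$ of an anisotropic Albert form $\vp$, then $\psi$ is not a neighbor of a $3$-Pfister form.
\end{lemma}
\begin{proof}
Suppose $\psi$ is a subform of $c\pi$ with $\pi$ a 3-Pfister form. The diagonal copy of $\psi$ is totally isotropic in the 14-dimensional form $\vp\perp c\pi$. So $\vp\perp c\pi$ is Witt equivalent to a 4-dimensional form $\tau$. As $e_1(\tau)=0$, the form $\tau$ is similar to a 2-Pfister form. Then $e_2(\vp)=e_2(\tau)$ has index $\le2$, contrary to (Q3).
\end{proof}

\newpara\label{pic} Let $Y$ be the projective quadric of a nondegenerate form $\rho$ of dimension $\ge3$ over a field $k$, and let $h$ be the hyperplane class. The group $\Pic(Y)$ embeds in $\Pic(Y_{\ov k})$ and is described as follows (cf. \cite[\S\,68]{EKM}).

If $\dim\rho\ge5$, then $\Pic(Y)=\Z h$. If $\dim\rho=3$, then $\Pic(Y)$ is generated by any rational point when $Y(k)\ne\emptyset$, and by $h$ otherwise. If $\dim\rho=4$, the two rulings form a basis of $\Pic(Y_{\ov k})$, have sum $h$, and are permuted by $\Gal(\ov k/k)$ through the character $e_1(\rho)$. In this last case $\Gal(\ov k/k)$ therefore acts on $\Pic(Y_{\ov k})/\Z h\cong\Z$ by the sign $(-1)^{e_1(\rho)}$.

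\section{Cohomology and Milnor $K$-theory modulo norms}

\newpara\label{milnor} We denote by $\partial_P$ the residue map of Milnor $K$-theory at a point or discrete valuation $P$. Residues commute with norms, and with extensions of valued fields that preserve a uniformizer. For this, and for (K1) and (K2) below, see \cite[Chaps.\;7 and 8]{GS}. Let $k$ be a field.
\begin{enumerate}
\item[(K1)] (Milnor.) The following sequence is exact:
\[
0\lra K_n(k)\lra K_n(k(t))\overset{\partial}{\lra}\bigoplus_{P\in(\bA^1_k)^{(1)}}K_{n-1}(\kappa(P))\lra0\,.
\]
\item[(K2)] (Reciprocity for the tame symbol.) For $u\in K_2(k(t))$ one has $\prod_{P}N_{\kappa(P)/k}(\partial_Pu)=1$, where $P$ runs over the closed points of $\bP^1_k$. For $u\in K_2(k(t_1,\dots,t_d))$ one has $\sum_P\dv(\partial_Pu)=0$ as a cycle of codimension two on $\bA^d_k$, where $P$ runs over $(\bA^d_k)^{(1)}$.
\item[(K3)] (Hilbert's Theorem 90.) The group $K_n(k)$ has no 2-torsion, and for a separable quadratic extension $l/k$ with group $G=\{1,\sigma\}$ the sequence
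\[
0\lra K_n(k)\lra K_n(l)\xrightarrow{1-\sigma}K_n(l)\overset{N}{\lra}K_n(k)
\]
is exact. In particular $K_n(l)^G=K_n(k)$ and $H^1(G,K_n(l))=0$.
\end{enumerate}
Statement (K3) is due to Izhboldin \cite{Izh91}; see \cite[Thms.\;6 and 7]{Izh00}. Our results in degrees 2 and 3 use it only for $n\le2$, where it is due to Merkurjev and Suslin.

\newpara\label{coh} By definition $H^{n+1}(\cdot,\Z/2^r(n))=H^1_{\text{\'et}}(\cdot,\nu_r(n))$, where $\nu_r(n)=W_r\Omega^n_{\log}$. The direct limit over $r$ gives the coefficients $\Q_2/\Z_2(n)$. \emph{From now on, $H^j(\cdot)$ and $H^j_{nr}(\cdot)$ have coefficients $\Q_2/\Z_2(j-1)$ unless others are displayed.} Let $V$ be a smooth connected variety over a field $k$.
\begin{enumerate}
\item[(H1)] One has $H^0(k,\nu_r(n))=K_n(k)/2^r$ (\cite[Cor.\;2.8]{BK}). The group $H^j(k)$ is 2-divisible, and $H^j(k)[2^r]=H^j(k,\Z/2^r(j-1))$ (\cite[\S\,6]{Izh91}).
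\item[(H2)] With finite or divisible coefficients, the cohomology of each local ring of $V$ embeds in that of $k(V)$, and the unramified cohomology of $V$ is the intersection of these subgroups over $V^{(1)}$ (\cite[Thm.\;4.1]{Shiho}). If $V$ is proper and $k$-rational, restriction identifies it with the cohomology of $k$ (\cite[Thms.\;8.5.1 and 8.6.1]{CTHK}).
\item[(H3)] Let $P\in V^{(1)}$, $n\ge1$, $u_i\in K_n(k(V))$ and $\chi_i\in H^1(k,\Z/2)$. The class $\sum u_i\cup\chi_i$ lies in $H^{n+1}(\cO_{V,P})$ if and only if $\sum\partial_P(u_i)\cup\chi_i=0$ in $H^n(\kappa(P))$. (The class is tame, being split by a separable extension of $k$, and the second sum is its residue in the sense of Kato \cite{Kato82b}, \cite[\S\,1]{Kato86}.)
\end{enumerate}
A class in $H^j(\cO_{V,P})$ killed by $2^r$ lifts to coefficients $\Z/2^r(j-1)$, by the long exact sequence for multiplication by $2^r$. Hence (H1) and (H2) give
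\begin{equation}\label{nrtors}
H^j_{nr}\bigl(V,\Z/2^r(j-1)\bigr)=H^j_{nr}(V)[2^r]\,.
\end{equation}

\newpara\label{defM} Fix a separable quadratic extension $L=F(\theta)$ with $\theta^2+\theta=b$. Let $G=\{1,\sigma\}$ be its Galois group and $\chi=(b]$ its character. For a field $k\supseteq F$ put $k_L=k\otimes_FL$, write $N$ for the norm from $k_L$ to $k$, and define
\[
M_n(k)=K_n(k)/NK_n(k_L)\,.
\]
If $k_L\cong k\times k$, we read $K_n(k_L)$ as $K_n(k)^2$. Then the sequence in (K3) is trivially exact and $M_n(k)=0$. If $k_L$ is a field, then $M_0(k)=\Z/2$ and $M_1(k)=k^*/N(k_L^*)$.

By the projection formula, $M_*(k)$ is a $K_*(k)$-module killed by 2. Since residues commute with norms, a discrete valuation $P$ of $k$ that is trivial on $F$ induces a map $\partial_P:M_n(k)\to M_{n-1}(\kappa(P))$. For a smooth connected $k$-variety $V$ we put
\[
M_n^{nr}(V)=\{\alpha\in M_n(k(V))\mid\partial_P\alpha=0\text{ for all }P\in V^{(1)}\}\,.
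\]

\begin{lemma}\label{descent}
If $l=k_L$ is a field, then for every $n\ge0$ there is an exact sequence
\[
0\lra M_n(k)\xrightarrow{\ \cup\chi\ }H^{n+1}(k)\lra H^{n+1}(l)^G\lra0\,.
\]
\end{lemma}
\begin{proof}
Put $T=K_n(l)\otimes\Q_2/\Z_2$. By (H1), the inflation-restriction sequence is
\[
0\lra H^1(G,T)\lra H^{n+1}(k)\lra H^{n+1}(l)^G\lra H^2(G,T)\,.
\]
As $K_n(l)$ has no 2-torsion, $0\to K_n(l)\to K_n(l)\otimes\Z[1/2]\to T\to0$ is exact. Thus $H^i(G,T)=H^{i+1}(G,K_n(l))$ for $i\ge1$. Periodicity and (K3) now give $H^2(G,T)=0$ and $H^1(G,T)=M_n(k)$. Here $u\in K_n(k)$ corresponds to the cocycle $\sigma\mapsto u\otimes\frac12$, whose inflation is $u\cup\chi$.
\end{proof}

\begin{lemma}\label{affine}
For every field $k\supseteq F$, the map $M_n(k)\to M_n^{nr}(\bA^d_k)$ is bijective.
\end{lemma}
\begin{proof}
Let $d=1$. Injectivity follows from the formula $u=\partial_{t=0}(\{t\}u)$. If all residues of $u\in K_n(k(t))$ on $\bA^1_k$ are norms, then (K1) over $k_L$ provides $w\in K_n(k(t)_L)$ such that $u-Nw$ has no residue on $\bA^1_k$. By (K1) over $k$ we get $u-Nw\in K_n(k)$.

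For $d>1$, the case $d=1$ shows that an element of $M_n^{nr}(\bA^d_k)$ comes from a unique $\beta\in M_n(k(t_1,\dots,t_{d-1}))$. For $P\in(\bA^{d-1}_k)^{(1)}$, the residue $\partial_P\beta$ vanishes over $\kappa(P)(t_d)$, so it is zero. We conclude by induction.
\end{proof}

\section{General reductions for quadrics}\label{sec4}

If $\vp$ is isotropic, then $X$ is rational, and all the maps $\eta^j_r$ and $\eta^j_\infty$ are bijective by (H2). So in the rest of the paper $\vp$ is anisotropic and nondegenerate, of dimension $m+2\ge3$. After scaling we have
\[
\vp=[1,b]\perp\rho\,,\qquad X:\;x^2+xy+by^2=\rho(t_1,\dots,t_m)\,,
\]
with $\rho$ anisotropic and nondegenerate. We use the notation of \eqref{defM} for this $b$, and put $K=F(X)$.

\begin{prop}\label{reduction}
For every $n\ge0$, cup product with $\chi$ identifies the kernel and the cokernel of $M_n(F)\to M_n^{nr}(X)$ with those of $\eta^{n+1}_\infty$. In particular, these groups are killed by $2$.
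\end{prop}
\begin{proof}
Lemma\;\ref{descent}, applied to $F$ and to $K$, and (H3) give a commutative diagram with exact rows
\[
\begin{CD}
0@>>>M_n(F)@>>>H^{n+1}(F)@>>>H^{n+1}(L)^G@>>>0\\
@.@VVV@VV{\eta^{n+1}_\infty}V@VVV\\
0@>>>M_n^{nr}(X)@>>>H^{n+1}_{nr}(X)@>>>H^{n+1}_{nr}(X_L)^G
\end{CD}
\]
The quadric $X_L$ has a rational point, so it is rational and the right vertical map is bijective. Apply the snake lemma.
\end{proof}

\begin{coro}[{cf. \cite[Lemma\;4.3]{HS}}]\label{coeff}
For all $r,j\ge1$ we have $\Ker(\eta^j_r)=\Ker(\eta^j_\infty)$ and an exact sequence
\[
0\lra\Ker(\eta^j_r)\lra\Coker(\eta^j_r)\lra\Coker(\eta^j_\infty)\lra0\,.
\]
\end{coro}
\begin{proof}
By (H1) and \eqref{nrtors}, the maps $\eta^j_r,\eta^j_\infty,\eta^j_\infty$ form a morphism between the exact sequences
\[
\begin{split}
&0\lra H^j(F)[2^r]\lra H^j(F)\overset{2^r}{\lra}H^j(F)\lra0\,,\\
&0\lra H^j_{nr}(X)[2^r]\lra H^j_{nr}(X)\overset{2^r}{\lra}H^j_{nr}(X)\,.
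\end{split}
\]
Since $2^r$ kills $\Ker(\eta^j_\infty)$ and $\Coker(\eta^j_\infty)$, the snake lemma gives both claims.
\end{proof}

\section{Conics and the computation of the kernels}\label{sec5}

The next proposition gives a direct proof of the description of the kernel for conics in \cite[Thm.\;3.6]{AJ}, and it treats the cokernel at the same time. For conics in characteristic $\ne2$, compare \cite[\S\,2]{Peyre}.

\begin{prop}\label{conic}
Let $k\supseteq F$ be a field, let $a\in k^*$, and let $U$ be the affine conic $x^2+xy+by^2=a$ over $k$. For every $n\ge0$ the sequence
\[
M_{n-1}(k)\xrightarrow{\ \{a\}\ }M_n(k)\lra M_n^{nr}(U)\lra0
\]
is exact.
\end{prop}
\begin{proof}
We may assume that $l=k_L$ is a field, as all the groups vanish otherwise. Put $z=x+\theta y$. Then
\[
U_l=\Spec\,l[z,z^{-1}]\,,\qquad k(U)_L=l(z)\,,\qquad\sigma z=a/z\,.
\]
For $n=0$ the second map is the identity of $\Z/2$, so let $n\ge1$. The sequence is a complex because $a=Nz$.

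By (K1), every finitely supported family of residues on $U_l$ comes from $K_n(l(z))$, and an element $w\in K_n(l(z))$ with no residue on $U_l$ is uniquely of the form $c+\{z\}e$ with $c\in K_n(l)$ and $e\in K_{n-1}(l)$. For such an element,
\begin{equation}\label{sigma}
\sigma w=(\sigma c+\{a\}\sigma e)-\{z\}\sigma e\,.
\end{equation}

\emph{Surjectivity.} Let $u\in K_n(k(U))$ represent a class in $M_n^{nr}(U)$. Its residues on $U$ are norms, so after subtracting a norm from $u$ we may assume that they are zero. Then $u_{l(z)}=c+\{z\}e$. This element is fixed by $\sigma$, so $e+\sigma e=0$ by \eqref{sigma}. By (K3) we can write $e=e'-\sigma e'$. Now $u-N(\{z\}e')$ restricts to $c-\{a\}\sigma e'$, which lies in $K_n(l)^G=K_n(k)$. As $K_n(k(U))\to K_n(l(z))$ is injective by (K3), we get $u-N(\{z\}e')\in K_n(k)$.

\emph{Exactness at $M_n(k)$.} Let $u\in K_n(k)$ satisfy $u_{k(U)}=Nw$ with $w\in K_n(l(z))$. The family $\partial w$ of residues of $w$ on $U_l$ has norm zero. By (K3) for the residue fields of $U$, it equals $(1-\sigma)\partial w'$ for some $w'\in K_n(l(z))$. Replacing $w$ by $w-(1-\sigma)w'$, we may assume $w=c+\{z\}e$. Then
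\[
u_{l(z)}=w+\sigma w=(c+\sigma c+\{a\}\sigma e)+\{z\}(e-\sigma e)\,.
\]
Hence $e=\sigma e$. By (K3) we conclude that $e\in K_{n-1}(k)$ and $u=Nc+\{a\}e$.
\end{proof}

\begin{coro}\label{coniccoker}
If $X$ is a conic, then $\eta^j_\infty$ is surjective for every $j\ge1$.
\end{coro}
\begin{proof}
For $U=X\cap\{t_1\ne0\}$ we have $M_n^{nr}(X)\subseteq M_n^{nr}(U)$. Apply Props.\;\ref{reduction} and \ref{conic}.
\end{proof}

Arason's argument now gives the kernels for all quadrics.

\begin{thm}[{cf. \cite[Thm.\;5.6]{HLS}}]\label{kernel}
Let $j\in\{2,3\}$ and let $a\in F^*$ be a value of $\rho$. Then $\Ker(\eta^j)\subseteq K_{j-2}(F)\cup(a)\cup(b]$. Moreover, $\Ker(\eta^j)$ consists of $0$ and the classes $e_j(\pi)$, where $\pi$ is a $j$-Pfister form having a subform similar to $\vp$.
\end{thm}
\begin{proof}
By Prop.\;\ref{reduction} and Cor.\;\ref{coeff}, an element of $\Ker(\eta^j)$ has the form $u\cup\chi$ with $u\in M_{j-1}(F)$ and $u_K=0$. Let $U$ be the affine conic $x^2+xy+by^2=a$ over $F$. The form $\vp$ is isotropic over $F(U)$, so $F(U)(X)$ is purely transcendental over $F(U)$. Lemma\;\ref{affine} gives $u_{F(U)}=0$, and the first claim follows from Prop.\;\ref{conic}.

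As $j\le3$, every nonzero element of $\Ker(\eta^j)$ is therefore $e_j(\pi)$ for a $j$-Pfister form $\pi$. By (Q1) and (Q2), a nonzero class $e_j(\pi)$ vanishes over $K$ exactly when $\vp$ is similar to a subform of $\pi$.
\end{proof}

\begin{coro}\label{kerlist}
The groups $\Ker(\eta^2)$ and $\Ker(\eta^3)$ are as stated in Theorem\;$\ref{main1}$.
\end{coro}
\begin{proof}
In case (1), write $D=(a,b]$ and take $\rho=\langle a\rangle$ or $\rho=a[1,b]$. The inclusion in Theorem\;\ref{kernel} is an equality because $K$ splits $D$. In the other cases $\vp$ is not similar to a subform of a 2-Pfister form, so $\Ker(\eta^2)=0$. The description of $\Ker(\eta^3)$ in case (2) is that of Theorem\;\ref{kernel}. If $\dim\vp>4$, then $\Ker(\eta^3)=0$ unless $\vp$ is a neighbor of a 3-Pfister form $\pi$, and in that case $\pi$ is unique and $e_3(\pi)\ne0$ by (Q1). An Albert form is not such a neighbor, by Lemma\;\ref{notneighbor}.
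\end{proof}

\section{Quadrics of dimension $\ge2$}\label{sec6}

\newpara\label{bundle} Assume $m\ge2$, and let $Y\subseteq\bP^{m-1}_F$ be the quadric $\rho=0$. If $m=3$ and $Y$ has an $L$-point, we choose the coordinates so that $t_m=0$ is the line joining that point to its conjugate. If $m=2$, we choose them so that $\rho=c[1,d]$. Otherwise they are arbitrary. Put
\[
f=\rho(t_1,\dots,t_{m-1},1)\,,\qquad k=F(t_1,\dots,t_{m-1})\,,\qquad Z=\{f=0\}\subseteq\bA^{m-1}_F\,.
\]
Thus $Z=Y\cap\{t_m\ne0\}$. An anisotropic quadratic form in at least two variables has no linear factor, so $f$ is irreducible. We identify codimension one points of $\bA^{m-1}_F$ with irreducible polynomials $p$, taken up to scalars.

The open subset $t_m\ne0$ of $X$ is the bundle of affine conics
\[
x^2+xy+by^2=f
\]
over $\bA^{m-1}_F$. In particular $f$ is a norm from $K_L$, so multiples of $\{f\}$ vanish in $M_*(K)$. An element of $M_n$ of a field is called \emph{constant} if it comes from $M_n(F)$. Put
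\[
B_n=\{\beta\in M_n(k)\mid\beta_K\in M_n^{nr}(X)\text{ and }\partial_p\beta=0\text{ for all }p\ne f\}\,.
\]

\begin{lemma}\label{base}
Let $n\in\{1,2\}$.
\begin{enumerate}
\item The restriction map $B_n\to M_n^{nr}(X)$ is surjective.
\item If $\beta\in B_n$ and $\partial_f\beta\in M_{n-1}(F(Z))$ is constant, then $\beta_K$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A class $\alpha\in M_n^{nr}(X)$ has no residue on the generic fiber of the bundle. By Prop.\;\ref{conic} over $k$, we have $\alpha=\beta_K$ for some $\beta\in M_n(k)$.

Let $p\ne f$. The fiber over $p$ is the smooth conic $x^2+xy+by^2=\bar f$, where $\bar f\in\kappa(p)^*$ is the image of $f$. Its generic point belongs to $X^{(1)}$ and has $p$ as a uniformizer. So $\partial_p\beta$ vanishes over the function field of this conic. By Prop.\;\ref{conic} over $\kappa(p)$,
\[
\partial_p\beta\in\{\bar f\}\,M_{n-2}(\kappa(p))\,.
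\]
For $n=1$ this says that $\beta\in B_1$. For $n=2$ it says that $\partial_p\beta$ is $0$ or $\{\bar f\}$. Let $q$ be the product of the finitely many $p\ne f$ with $\partial_p\beta\ne0$. Then $\beta-\{q,f\}$ lies in $B_2$ and restricts to $\alpha$.

(2) If $\partial_f\beta$ comes from $\gamma\in M_{n-1}(F)$, then $\beta-\{f\}\gamma$ has no residue on $\bA^{m-1}_F$. It is constant by Lemma\;\ref{affine}, and it restricts to $\beta_K$.
\end{proof}

It remains to study the single residue $\partial_f\beta\in M_1(F(Z))$ for $\beta\in B_2$. We do this with the two reciprocity laws in (K2).

\begin{lemma}\label{surface}
If $m=2$, then $\partial_f\beta$ is constant for every $\beta\in B_2$.
\end{lemma}
\begin{proof}
Here $f=c(t_1^2+t_1+d)$, the field $E=F(Z)$ is a separable quadratic extension of $F$, and $\vp\cong N_{L/F}\perp cN_{E/F}$. If $E\cong L$, then $M_1(E)=0$. So assume that $E_L$ is a field, and let $g\in E^*$ represent $\partial_f\beta$.

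The hyperplane section $t_2=0$ of $X$ is the smooth conic $x^2+xy+by^2=ct_1^2$. It lies over $\infty\in\bP^1_F$, and $t_2/t_1$ is a uniformizer at both. As in the previous proof, Prop.\;\ref{conic} shows that $\partial_\infty\beta\in M_1(F)$ is $0$ or $\{c\}$. Apply (K2) to a lift of $\beta$ to $K_2(k)$. The points other than $f$ and $\infty$ contribute norms from $L$, so there is $\lambda\in L^*$ with
\[
N_{E/F}(g)=N_{L/F}(\lambda)\qquad\text{or}\qquad cN_{E/F}(g)=N_{L/F}(\lambda)\,.
\]
The second equation is impossible because $\vp$ is anisotropic. The first gives the classical identity for biquadratic extensions
\[
N_{E_L/E}(g+\lambda)=g^2+g\,\Tr_{L/F}(\lambda)+N_{E/F}(g)=g\cdot\bigl(\Tr_{E/F}(g)+\Tr_{L/F}(\lambda)\bigr)\,.
\]
If $g+\lambda\ne0$, this shows that $g\in F^*\cdot N(E_L^*)$. Otherwise $g\in E\cap L=F$.
\end{proof}

\begin{lemma}\label{picbound}
Suppose $m\ge3$, and put $\Lambda=\{\delta\in\Pic(Z_L)\mid\sigma\delta=-\delta\}$.
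\begin{enumerate}
\item $\Coker(\eta^3_\infty)$ is a quotient of a subgroup of $\Lambda$.
\item The group $\Lambda$ is cyclic, and it is zero unless $\vp$ is an Albert form.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The complement of $Z$ in $Y$ is defined by an anisotropic form in $m-1\ge2$ variables, so it is irreducible. No nonzero multiple of it is principal, since $Y$ is projective. Hence $F[Z]^*=F^*$.

Write $N_*$ for the push-forward of cycles along $\bA^{m-1}_L\to\bA^{m-1}_F$. For a rational function $s$ on the inverse image of a subvariety, we have $\dv(Ns)=N_*\dv(s)$ (\cite[Prop.\;1.4]{Fulton}). Let $u\in K_2(k)$ represent an element of $B_2$. For $p\ne f$ the residue $\partial_pu$ is a norm, so by (K2) the cycle
\[
\dv(\partial_fu)=-\sum_{p\ne f}\dv(\partial_pu)
\]
is the push-forward of a cycle on $\bA^{m-1}_L$. The left side is supported on $Z$, so we may discard the components of the latter cycle that do not lie over $Z$. We obtain a divisor $\Delta$ on $Z_L$ such that
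\begin{equation}\label{delta}
\dv(\partial_fu)=N_*\Delta\,.
\end{equation}

Let $\Gamma$ be the group of all pairs $(u,\Delta)$ such that $u$ represents an element of $B_2$ and \eqref{delta} holds. By Lemma\;\ref{base}\,(1) and Prop.\;\ref{reduction}, the map $(u,\Delta)\mapsto u_K\cup\chi$ induces a surjection $\Gamma\to\Coker(\eta^3_\infty)$. Pulling \eqref{delta} back to $Z_L$ shows that $\Delta+\sigma\Delta$ is principal, so $(u,\Delta)\mapsto[\Delta]$ is a homomorphism $\Gamma\to\Lambda$. If $[\Delta]=0$, say $\Delta=\dv(s)$, then $\partial_fu/Ns\in F[Z]^*=F^*$, and the class of $u_K$ is constant by Lemma\;\ref{base}\,(2). Thus the surjection factors through the image of $\Gamma$ in $\Lambda$.

(2) The group $\Pic(Z_L)$ is the quotient of $\Pic(Y_L)$ by the classes of the components of the section $t_m=0$. If $m\ne4$, it is zero by \eqref{pic} and our choice of coordinates.

Let $m=4$. On the hyperplane $t_4=0$ the polar form of $\rho$ has a 1-dimensional radical, on which $\rho$ is nonzero. So the section is a smooth conic, and
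\[
\Lambda\subseteq\Pic(Z_L)=\Pic(Y_L)/\Z h\subseteq\Pic(Y_{\ov F})/\Z h\cong\Z\,.
\]
The group $\Gal(\ov F/F)$ acts on $\Lambda$ by $(-1)^\chi$ and on the right side by $(-1)^{e_1(\rho)}$. If $\Lambda\ne0$, then $e_1(\rho)=\chi$. This means that the 6-dimensional form $\vp$ has $e_1(\vp)=0$.
\end{proof}

\begin{thm}\label{upper}
For every anisotropic nondegenerate form $\vp$ of dimension $\ge3$, the map $\eta^2_\infty$ is surjective. The group $\Coker(\eta^3_\infty)$ has order at most $2$, and it is zero unless $\vp$ is an Albert form.
\end{thm}
\begin{proof}
By Cor.\;\ref{coniccoker} we may assume $m\ge2$. We use Prop.\;\ref{reduction}. Every element of $M_0(F(Z))$ is constant, so $\eta^2_\infty$ is surjective by Lemma\;\ref{base}. If $m=2$, then $\eta^3_\infty$ is surjective by Lemmas\;\ref{base} and \ref{surface}. If $m\ge3$, apply Lemma\;\ref{picbound} and recall that $\Coker(\eta^3_\infty)$ is killed by 2.
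\end{proof}

\section{An explicit unramified class for Albert quadrics}\label{sec7}

In \cite[\S\,8]{HS} the nontrivial class is obtained as an Arason invariant over $K$. We use instead a cup product that is already defined over a rational subfield of $K$.

\begin{thm}\label{albert}
Let $\vp=[1,b]\perp\rho$ be an anisotropic Albert form, and let $A=e_2(\vp)$. Put $s=x/y\in K$ and $w=s^2+s+b$. Then the class
\[
\alpha=(w)\cup A_K\in H^3\bigl(K,\Z/2(2)\bigr)\subseteq H^3(K)
\]
is unramified on $X$ and does not come from $H^3(F)$.
\end{thm}
\begin{proof}
The class $A$ is a sum of classes $(a_i)\cup\chi_i$ over $F$. So by (H3), $\alpha$ is unramified at a point $P\in X^{(1)}$ if and only if $v_P(w)A_{\kappa(P)}=0$, where $v_P$ is the valuation at $P$. This holds when $v_P(w)$ is even.

Suppose $v_P(w)$ is odd. Since $w=(x^2+xy+by^2)/y^2$, the homogeneous coordinates of $P$ satisfy
\[
x^2+xy+by^2=0=\rho(t_1,\dots,t_4)\,.
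\]
The subsets $x=y=0$ and $t_1=\dots=t_4=0$ have codimension 2 and 4 in $X$, so they do not contain $P$. Hence $[1,b]$ and $\rho$ are both isotropic over $\kappa(P)$, and $\vp_{\kappa(P)}$ splits off two hyperbolic planes. The remaining binary form has trivial Arf invariant, so it is hyperbolic too. Thus $A_{\kappa(P)}=0$. This proves that $\alpha\in H^3_{nr}(X)$.

Substituting $x=sy$ in the equation of $X$ shows that $K$ is the function field, over $F(s)$, of the quadric of $\psi=\langle w\rangle\perp\rho$. This is a nondegenerate 5-dimensional subform of the Albert form $\vp_{F(s)}$, which is still anisotropic. By Lemma\;\ref{notneighbor}, Theorem\;\ref{kernel} and Cor.\;\ref{coeff}, all applied over $F(s)$, the map $H^3(F(s))\to H^3(K)$ is injective.

If $\alpha$ came from $H^3(F)$, the same would therefore be true of $(w)\cup A\in H^3(F(s))$. This class would then be unramified at the point $w=0$ of $\bA^1_F$, whose residue field is $L$, and (H3) would give $A_L=0$. But $A$ has index 4 by (Q3), so no quadratic extension splits it.
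\end{proof}

\newpara\label{end} {\bf Proof of Theorems \ref{main1} and \ref{main2}.} The isotropic case of Theorem\;\ref{main2} was settled at the start of \S\,\ref{sec4}. The anisotropic case follows from Cor.\;\ref{coeff} and Theorems\;\ref{upper} and \ref{albert}.

The kernels in Theorem\;\ref{main1} are given by Cor.\;\ref{kerlist}. For $j\in\{2,3\}$, Theorem\;\ref{main2} and the exact sequence of Cor.\;\ref{coeff} give $\Coker(\eta^j)\cong\Ker(\eta^j)$, except when $j=3$ and $\vp$ is an Albert form. In that case $\Ker(\eta^3)=0$, and the same sequence gives $\Coker(\eta^3)\cong\Coker(\eta^3_\infty)\cong\Z/2$, generated by the class $\alpha$ of Theorem\;\ref{albert}. \qed

\begin{thebibliography}{KMRT98}

\bibitem[Ara75]{Arason} J.\,K. Arason, Cohomologische Invarianten quadratischer Formen, \emph{J. Algebra} 36 (1975), 448--491.

\bibitem[AJ09]{AJ} R. Aravire and B. Jacob, $H^1(X,\nu)$ of conics and Witt kernels in characteristic 2, \emph{Contemp. Math.} 493, Amer. Math. Soc., 2009.

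\bibitem[BK86]{BK} S. Bloch and K. Kato, $p$-adic \'etale cohomology, \emph{Publ. Math. IH\'ES} 63 (1986), 107--152.

\bibitem[CT83]{CT83} J.-L. Colliot-Th\'el\`ene, Hilbert's Theorem 90 for $K_2$, with application to the Chow groups of rational surfaces, \emph{Invent. Math.} 71 (1983), 1--20.

\bibitem[CTHK97]{CTHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, The Bloch--Ogus--Gabber theorem, \emph{Fields Inst. Commun.} 16, Amer. Math. Soc., 1997, 31--94.

\bibitem[CTO89]{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren, Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford, \emph{Invent. Math.} 97 (1989), 141--158.

\bibitem[EKM08]{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

\bibitem[Ful98]{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

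\bibitem[GS17]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge Univ. Press, 2017.

\bibitem[HL04]{HL} D. Hoffmann and A. Laghribi, Quadratic forms and Pfister neighbors in characteristic 2, \emph{Trans. Amer. Math. Soc.} 356 (2004), 4019--4053.

\bibitem[HLS21]{HLS} Y. Hu, A. Laghribi and P. Sun, Chow groups of quadrics in characteristic two, arXiv:2101.03001.

\bibitem[HS21]{HS} Y. Hu and P. Sun, Unramified cohomology of quadrics in characteristic two, arXiv:2103.00426.

\bibitem[Izh91]{Izh91} O. Izhboldin, On $p$-torsion in $K^M_*$ for fields of characteristic $p$, \emph{Adv. Soviet Math.} 4, Amer. Math. Soc., 1991, 129--144.

\bibitem[Izh00]{Izh00} O. Izhboldin, $p$-primary part of the Milnor $K$-groups and Galois cohomologies of fields of characteristic $p$, \emph{Geom. Topol. Monogr.} 3 (2000), 19--29.

\bibitem[Kah95]{Kahn95} B. Kahn, Lower $\mathcal H$-cohomology of higher-dimensional quadrics, \emph{Arch. Math.} 65 (1995), 244--250.

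\bibitem[Kah96]{Kahn96} B. Kahn, Applications of weight-two motivic cohomology, \emph{Doc. Math.} 1 (1996), 395--416.

\bibitem[Kah99]{Kahn99} B. Kahn, Motivic cohomology of smooth geometrically cellular varieties, \emph{Proc. Sympos. Pure Math.} 67, Amer. Math. Soc., 1999, 149--174.

\bibitem[KRS98]{KRS} B. Kahn, M. Rost and R. Sujatha, Unramified cohomology of quadrics, I, \emph{Amer. J. Math.} 120 (1998), 841--891.

\bibitem[Kar90]{Karpenko} N. Karpenko, Algebro-geometric invariants of quadratic forms, \emph{Algebra i Analiz} 2 (1990), 141--162.

\bibitem[Kat82a]{Kato82a} K. Kato, Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two, \emph{Invent. Math.} 66 (1982), 493--510.

\bibitem[Kat82b]{Kato82b} K. Kato, Galois cohomology of complete discrete valuation fields, \emph{Lecture Notes in Math.} 967, Springer, 1982, 215--238.

\bibitem[Kat86]{Kato86} K. Kato, A Hasse principle for two-dimensional global fields, \emph{J. Reine Angew. Math.} 366 (1986), 142--183.

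\bibitem[KMRT98]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem[Pey95]{Peyre} E. Peyre, Products of Severi--Brauer varieties and Galois cohomology, \emph{Proc. Sympos. Pure Math.} 58.2, Amer. Math. Soc., 1995, 369--401.

\bibitem[Shi07]{Shiho} A. Shiho, On logarithmic Hodge--Witt cohomology of regular schemes, \emph{J. Math. Sci. Univ. Tokyo} 14 (2007), 567--635.

\end{thebibliography}
\end{document}
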